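\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\seg}[2]{\overline{#1#2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{A Short Proof that the Contiguous Art Gallery Problem\\
is Solvable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{contiguous art gallery problem} asks to split the boundary of a simple
polygon into as few chains as possible, each visible from a single point.
Merrild, Rysgaard, Schou and Svenning proved that it can be solved with
$O(kn^5\log n)$ arithmetic operations, where $n$ is the number of vertices and
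$k$ is the optimum, and that it belongs to \textsc{P}. Their algorithm walks
greedily around the boundary $O(kn^3)$ times.

We give a short, self-contained proof of both results, for the same algorithm.
Until the walk is optimal, it never repeats a point, yet in every round it lands
in a fixed set of at most $5n$ points. Hence $O(n)$ rounds suffice. The geometric
part of the argument consists of one application of Helly's theorem and one
observation about two chords. We use no shortest paths, data structures or
precomputed starting points, and we do not assume general position.
\end{abstract}

% --------------------------------------------------------------------
\section{Introduction}
% --------------------------------------------------------------------

Klee's \emph{art gallery problem} asks for the fewest guards that together see a
given polygon, and it is $\exists\mathbb{R}$-complete~\cite{AAM}. In the
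\emph{contiguous art gallery problem}, posed by Shermer in 2024, only the
boundary has to be seen, and each guard is responsible for one connected piece
of it. Guards may stand anywhere in the polygon, and pieces may end anywhere on
the boundary. Merrild, Rysgaard, Schou and Svenning~\cite{MRSS} showed that this
variant is tractable. We give a simpler proof of their two main theorems, the
first with a slightly better bound.

\begin{theorem}\label{thm:main}
Let $P$ be a simple polygon with $n$ vertices whose optimal solutions have $k$
chains. An optimal solution can be computed with $O(kn^5)$ arithmetic
operations, and in particular with $O(kn^5\log n)$.
\end{theorem}

\begin{theorem}\label{thm:bits}
If the vertices have rational coordinates, written with $N$ bits in total, then
an optimal solution can be computed in time polynomial in $N$. Thus the decision
problem is in \textsc{P}.
\end{theorem}

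Both rest on a bound for the greedy walk, in which each \emph{step} covers the
longest visible chain that begins where the previous one ended.

\begin{theorem}\label{thm:converge}
Start the greedy walk anywhere on the boundary. After $(5n+1)(k+1)$ steps, any
$k$ consecutive further steps cover the boundary.
\end{theorem}

This amounts to $O(n)$ revolutions around the polygon. The best earlier bound
that we know of is $O(kn^3)$ revolutions~\cite{MRSS,merged}.

\subsection{Related work}

Three polynomial-time algorithms were found
independently~\cite{MRSS,BMMOPS,RSZ} and published together~\cite{merged}.
Later, de~Berg, Conradi, van der Hoog and Staals~\cite{BCHS} gave a faster
algorithm, with the simplest proof known to us. De~Berg, Conradi, van der Hoog
and Rotenberg~\cite{BCHR} then reached the optimal bound $O(n\log n)$.
Table~\ref{tab:related} lists the approaches. Our aim is a simple proof, and we
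do not compete with the last two on speed.

\begin{table}[ht]
\centering
\caption{Algorithms for the contiguous art gallery problem on the real RAM.}
\label{tab:related}
\smallskip
\begin{tabular}{l|l|l}
Reference & Approach & Operations\\ \hline\hline
\cite{MRSS} & one greedy walk, $O(kn^3)$ revolutions & $O(kn^5\log n)$\\
\cite{BMMOPS} & greedy walks from a computed set of starts & polynomial\\
\cite{RSZ} & composing piecewise linear rational maps & polynomial\\
\cite{BCHS} & greedy walks from $O(n^2)$ computed starts & $O(kn^2\log^2 n)$\\
\cite{BCHR} & implicit walks from $O(n)$ computed starts & $O(n\log n)$\\ \hline
This paper & one greedy walk, $O(n)$ revolutions & $O(kn^5)$
\end{tabular}
\end{table}

\subsection{Limitations of existing approaches}

One greedy revolution uses at most $k+1$ chains, so the difficulty is to save
the last one. In~\cite{MRSS} this takes a long case analysis of feasible regions
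and pivot lines. In~\cite{RSZ} it takes a symbolic description of the greedy
step as a function of its starting point.

The proof in~\cite{BCHS} constructs a set of starting points instead. It calls a
guard \emph{bad} if it meets four conditions, and proves one lemma per condition
to move every other guard to a crossing of two edge lines. An exchange argument
shows that one of the resulting chains, or a vertex, gives an optimal start.
Greedy steps with bad guards are then computed by way of shortest paths.

\subsection{Our solution}

We show that every revolution of a non-optimal walk ends some step at one of at
most $5n$ \emph{anchors}. The anchors appear only in the analysis. Apart from
three degenerate cases, there are two kinds of steps.
\begin{itemize}
\item The guard sees its chain within an angle of at most $\pi$. By Helly's
theorem, two such chains with the same first and last edges have a common guard.
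So such steps end at only $2n$ different points (Lemma~\ref{lem:narrow}).
\item The angle exceeds $\pi$, so the guard lies on chords with both ends on its
own chain. If all steps of a revolution were of this kind, two of these chords
would be incompatible (Proposition~\ref{prop:anchor}).
\end{itemize}
Since so few steps are needed, each can be computed by brute force.

Several ingredients come from earlier work. The algorithm, the fact that a
repetition implies optimality, and the additive growth of bit lengths are
from~\cite{MRSS}. The idea of splitting guards into two kinds, and then
examining the guard responsible for a blocking vertex, is
in~\cite[Section~5]{MRSS} and, in terms of the angle,
in~\cite[Theorem~5.4]{BCHS}. That only $O(n)$ guards of the first kind matter is
shown in~\cite{BCHR} by constructing them. Lemma~\ref{lem:kernel} is the
classical description of a kernel by half-planes~\cite{LP}, stated for closed
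curves, and applying Helly's theorem to kernels goes back to
Krasnosel'skii~\cite{Kra}. Lemma~\ref{lem:candidates} is a variant of the
observation that a corner of the feasible region is a best
guard~\cite{MRSS,BMMOPS}. What we believe to be new is the Helly argument, the
two-chord argument, and Theorem~\ref{thm:converge}. No result about the
contiguous art gallery problem is used without proof.

\subsection{Organization}

Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:step}
implements one step. Sections~\ref{sec:combinatorial} and~\ref{sec:geometric}
bound the number of steps. Section~\ref{sec:bits} treats bit complexity, and
Section~\ref{sec:open} closes with an open problem.

% --------------------------------------------------------------------
\section{The repeated greedy algorithm}\label{sec:algorithm}
% --------------------------------------------------------------------

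The polygon $P$ is a closed set, and $g$ \emph{sees} $p$ if the segment
$\seg gp$ lies in $P$. We delete vertices of angle $\pi$, which does not change
the problem. We parametrize $\partial P$ counterclockwise by $\mathbb{R}$, with
period $n$ and with the vertices at the integers, and we use the same letter for
a parameter and its point. A chain $[u,v]$ is \emph{visible} if some point,
called a \emph{guard} of the chain, sees all of it. An optimal solution is a
sequence $y_0<\dots<y_k=y_0+n$ with every $[y_i,y_{i+1}]$ visible and $k$
minimum.

Let $H(a,b)$ be the closed half-plane to the left of the directed line from $a$
to $b$, or the whole plane if $a=b$. The \emph{edges} of a chain $[u,v]$, with
$u<v$, are the edges $[j,j+1]$ with $\fl u\le j<\ce v$. Let $K[u,v]$ be the
intersection of their half-planes $H(j,j+1)$. Every guard of $[u,v]$ lies in
$K[u,v]$, because the points immediately to the right of an edge are outside
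$P$. We use three standard facts.
\begin{description}
\item[(F1)] A triangle whose sides lie in $P$ lies in $P$. Hence the part of an
edge seen from a point $g$ is a closed segment or empty. If $g$ is on the line
of the edge, this part is the whole edge or empty.
\item[(F2)] If $a\le b\le c\le d\le a+n$, then every path in $P$ from $a$ to $c$
meets every path in $P$ from $b$ to $d$. This is a form of the Jordan curve
theorem.
\item[(F3)] (Helly~\cite{Helly}) If every three members of a finite family of
convex sets in the plane have a common point, then all members have a common
point.
\end{description}

Let $G(u)$ be the largest $v\le u+n$ such that $[u,v]$ is visible; it exists by
Proposition~\ref{prop:step}. We call $[u,G(u)]$ a \emph{greedy interval}.
Clearly $G(u+n)=G(u)+n$. The function $G$ is nondecreasing, since subchains of
visible chains are visible. Also $G(u)\ge\fl u+2$, since the vertex $\fl u+1$
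sees both of its edges.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $x_0=0$. For $i=0,1,\dots$ compute $x_{i+1}=G(x_i)$ and a guard of
$[x_i,x_{i+1}]$.
\item Let $m$ be the first index with $x_m\ge n$. Stop at index
$T=(5n+2)(m+1)$.
\item Let $j$ be the last index with $x_j\le x_T-n$. Return the chains
\[ [x_T-n,\,x_{j+1}],\ [x_{j+1},x_{j+2}],\ \dots,\ [x_{T-1},x_T] \]
with their guards.
\end{enumerate}
A parameter is stored as its integer part together with the coordinates of its
point, so no rounding operation is needed.

% --------------------------------------------------------------------
\section{Computing a greedy interval}\label{sec:step}
% --------------------------------------------------------------------

\subsection{Supporting lemmas}

The first lemma will certify guards, and the second says what stops them.

\begin{lemma}[Kernel of a closed curve]\label{lem:kernel}
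Let $W$ be a closed polygonal curve in $P$, possibly self-intersecting, that is
not contained in a line. If $h\in H(a,b)$ for every directed edge $ab$ of $W$,
then $h$ sees all of $W$.
\end{lemma}

\begin{proof}
Each triangle $hab$ is counterclockwise or degenerate. So the winding number of
$W$ around a generic point is the number of these triangles that contain the
point. This number is zero outside $P$, because the exterior of $P$ is
connected, unbounded and disjoint from $W$. As $P$ is closed, every
nondegenerate triangle $hab$ lies in $P$, and $h$ sees its side $\seg ab$.

If all the triangles are degenerate, then $W$ passes through $h$, since it is
not contained in a line. So in any case $h$ sees some point of $W$. Finally, if
$h$ is collinear with an edge of $W$ and sees one point of it, then it sees the
whole edge. Thus visibility spreads from edge to edge along all of $W$.
\end{proof}

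\begin{lemma}[Blocking vertex]\label{lem:block}
Suppose that $g$ sees a boundary point $v$ that is not a vertex, but does not
see all boundary points near $v$. Then $\seg gv$ contains a vertex $r\ne g$.
\end{lemma}

\begin{proof}
By (F1), $g$ is not on the line of the edge containing $v$. Suppose that there
is no such $r$. Then $\seg gv$ does not run along an edge, and it cannot cross
one, so it meets $\partial P$ at most in its two ends. This remains true when
$v$ moves slightly along its edge. So $g$ sees all boundary points near $v$, a
contradiction.
\end{proof}

\subsection{Candidate guards}

Fix $u$, and consider the at most $2n$ lines that contain an edge or join $u$ to
a vertex other than $u$. A \emph{candidate} is a point where two of these lines
cross.

\begin{lemma}[Candidates suffice]\label{lem:candidates}
Every visible chain $[u,v]$ with $v\ge\fl u+2$ has a guard that is a candidate.
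\end{lemma}

\begin{proof}
The lines joining $u$ to the vertices cut the plane into rays and open sectors.
A sector contains no vertex, so the part of it seen from $u$ is empty or a
triangle cut off by one edge. The part of a ray seen from $u$ is a segment that
ends on an edge not parallel to the ray. Hence the set seen from $u$ is a union
of closed triangles and segments, each an intersection of half-planes bounded by
our lines.

Let $g$ be a guard of $[u,v]$, and let $A$ be such a piece containing $g$. Then
$A\cap K[u,v]$ is a convex polygon, possibly degenerate, that contains $g$ and
whose corners are candidates. It meets $H(v,g)$, namely in $g$, so it has a
corner $h\in H(v,g)$. Consider the closed curve that goes from $h$ to $u$, along
the chain to $v$, then to $g$, and back to $h$. It lies in $P$, because $\seg
hu$ and $\seg gh$ are visible from $u$. The point $h$ is in the left half-plane
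of each of its edges. By Lemma~\ref{lem:kernel}, $h$ sees $[u,v]$.
\end{proof}

If $h$ sees $u$, let $R(h,u)$ be the largest $v\le u+n$ such that $h$ sees
$[u,v]$. It exists because $P$ is closed.

\begin{proposition}[Runtime]\label{prop:step}
The value $G(u)$ exists. It can be computed, together with a guard of
$[u,G(u)]$, with $O(n^4)$ arithmetic operations.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:candidates}, $G(u)$ is the maximum of $R(h,u)$ over the
$O(n^2)$ candidates $h$ that see $u$. We compute each $R(h,u)$ with $O(n^2)$
operations.

A boundary point $p$ is hidden from $h$ exactly when, at some point of
$\seg ph\cap\partial P$ other than $h$, the direction towards $h$ points out of
$P$. This can be tested with $O(1)$ operations per edge and vertex, so with
$O(n)$ in total.

Test the $n$ vertices after $u$ in order. If $h$ sees them all, then
$R(h,u)=u+n$ by (F1). Otherwise let $j+1$ be the first hidden one. By (F1),
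$R(h,u)$ is the last point of the edge $[j,j+1]$ that $h$ sees, and $h$ is not
on the line of this edge. By Lemma~\ref{lem:block}, this point is $j$ or the
crossing of the edge with a line through $h$ and a vertex other than $h$. We
test these at most $n+1$ points.
\end{proof}

% --------------------------------------------------------------------
\section{Algorithm 1, a combinatorial viewpoint}\label{sec:combinatorial}
% --------------------------------------------------------------------

A \emph{greedy sequence} is a sequence $x_0,x_1,\dots$ with $x_{i+1}=G(x_i)$ and
$x_0$ arbitrary. Each of its tails is again a greedy sequence. We call $x_i$
\emph{optimal} if $x_{i+k}\ge x_i+n$, that is, if the next $k$ steps cover the
boundary.

\begin{lemma}[Properties of greedy sequences]\label{lem:sequence}
\leavevmode
\begin{enumerate}
\item We have $x_{k+1}>x_0+n$, and $x_{qk}>x_0+(q-1)n$ for every integer
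$q\ge0$.
\item If $x_i$ is optimal, then so is $x_{i+1}$.
\item If $x_i$ and $x_j$ are the same point of $\partial P$ and $i<j$, then
$x_i$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extend an optimal solution by $y_{i+k}=y_i+n$, and number it so that
$y_0\le x_0<y_1$. Since $G(y_i)\ge y_{i+1}$ and $G$ is nondecreasing, we get
$x_i\ge y_i$ for all $i\ge0$. Hence $x_{k+1}\ge y_1+n$ and $x_{qk}\ge y_0+qn$,
and both claims follow.

2. Apply $G$ to both sides of $x_{i+k}\ge x_i+n$.

3. From index $i$ on, the sequence is periodic on $\partial P$. Suppose that
$x_i$ is not optimal. This point recurs forever, so by part~2 no later point is
optimal. For $t\ge i$ the differences $x_{t+k}-x_t$ thus take finitely many
values, all at most $n-\varepsilon$ for some $\varepsilon>0$. Then
$x_{i+qk}\le x_i+q(n-\varepsilon)$, which contradicts part~1 for large $q$.
\end{proof}

% --------------------------------------------------------------------
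\section{Algorithm 1, a geometric viewpoint}\label{sec:geometric}
% --------------------------------------------------------------------

It remains to force a repetition. If $k=1$, then $G(u)=u+n$ and every point is
optimal. In Sections~\ref{sec:narrow} and~\ref{sec:wide} we therefore assume
$k\ge2$. Then no point sees all of $\partial P$, so every visible chain $[u,v]$
has $v\le G(u)<u+n$.

\subsection{Narrow intervals}\label{sec:narrow}

\begin{definition}[Narrow interval]
A greedy interval $[u,v]$ is \emph{narrow} if it has a guard $g$ such that the
convex set $H(g,u)\cap H(v,g)$ contains $[u,v]$.
\end{definition}

\begin{lemma}[Narrow intervals have few ends]\label{lem:narrow}
At most $2n$ points of $\partial P$ occur as the end $v$ of a narrow interval
$[u,v]$.
\end{lemma}

\begin{proof}
As $u$ runs through $[0,n)$, both $\fl u$ and $\ce{G(u)}$ are nondecreasing. The
first grows by $n-1$ and the second by at most $n$, so the pair
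$(\fl u,\ce{G(u)})$ takes at most $2n$ values. It suffices to show that two
narrow intervals $[u,v]$ and $[u',v']$ with the same pair have $v=v'$.

The two intervals have the same edges, and each of these edges has an endpoint
that lies in both intervals. Let $g,g'$ be guards as in the definition, and put
\[ D=H(g,u)\cap H(v,g),\qquad D'=H(g',u')\cap H(v',g'). \]
Consider the family consisting of $D$, $D'$ and the left half-planes of the
edges. Three members other than $D'$ all contain $g$. Three members other than
$D$ all contain $g'$. Finally, $D$, $D'$ and the half-plane of an edge all
contain an endpoint of that edge. By (F3), some point $h$ lies in all members.

Apply Lemma~\ref{lem:kernel} to the curve that goes from $g$ to $u$, along the
chain to $v$, and back to $g$. It shows that $h$ sees $[u,v]$, and in the same
way $h$ sees $[u',v']$. Say $u\le u'$, so that $v\le v'$. The intervals overlap,
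so $h$ sees $[u,v']$, and $v'\le G(u)=v$.
\end{proof}

\begin{definition}[Anchor]
An \emph{anchor} is the end of a narrow interval, or one of the points $w$,
$G(w)$ and $R(w,w)$ for a vertex $w$.
\end{definition}

By Lemma~\ref{lem:narrow}, there are at most $5n$ anchors on $\partial P$.

\subsection{Wide intervals}\label{sec:wide}

The guard of an interval that does not end at an anchor sees it under an angle
larger than $\pi$. We use this in the following form.

\begin{lemma}[Chords through the guard]\label{lem:chords}
Let $g$ be a guard of a greedy interval $C=[u,v]$, where $v$ is not an anchor.
\begin{enumerate}
\item There is a point $s\in C$ with $g\in\seg sv$.
\item For every vertex $r\in C$ there are points $a<r<b$ of $C$ such that
$\seg ab$ contains $g$ but not $r$.
\end{enumerate}
These segments lie in $P$, since they contain $g$ and $g$ sees their ends.
\end{lemma}

\begin{proof}
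Three degenerate cases are excluded, because each makes $v$ an anchor.
\begin{itemize}
\item If $v$ is a vertex or $g$ is on the line of the last edge of $C$, then $g$
sees $[u,\ce v]$, so $v=\ce v$.
\item If $u$ is a vertex or $g$ is on the line of the first edge of $C$, then
$g$ sees $[\fl u,v]$, so $v\le G(\fl u)\le G(u)=v$.
\item If $g$ is a vertex $w\in C$, then $v=R(w,w)$, by the maximality of $v$.
\end{itemize}

Move a point $p$ along $C$ and follow the ray from $g$ through $p$. Since
$g\in K[u,v]$, the ray never turns clockwise. If $g$ lies on $C$, necessarily
inside an edge, let $p$ pause at $g$ while the ray makes a counterclockwise
half-turn. The ray then turns continuously, from angle $0$ to some angle
$\Theta$, and it always contains $p$. For $\varphi\in[0,\Theta]$, let
$p(\varphi)$ be a position of $p$ at angle $\varphi$.

If $\Theta\le\pi$, the ray stays within $H(g,u)\cap H(v,g)$, so $C$ is narrow
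and $v$ is an anchor. Hence $\Theta>\pi$, and $s=p(\Theta-\pi)$ proves part~1.

For part~2, let $\theta$ be the angle at which $p$ passes $r$. By the first two
exclusions, $0<\theta<\Theta$. So there is an angle $\varphi$ with
\[ \max(0,\theta-\pi)<\varphi<\min(\theta,\Theta-\pi). \]
Then $\varphi<\theta<\varphi+\pi$, so $a=p(\varphi)$ and $b=p(\varphi+\pi)$
satisfy $a<r<b$. They lie on opposite rays from $g$. Neither ray contains $r$,
because $r\neq g$ and $r$ has angle $\theta$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,1.6)--(0,-1)--(6,-1)--(6,1.6)--(4.8,1.6)--(4,0)--(3.2,1.6)--cycle;
\draw[very thick] (0,0.8)--(0,-1)--(6,-1)--(6,0);
\draw[blue] (0,0)--(6,0);
\draw[red,dashed] (5.4,1.6) .. controls (5,-1.2) and (3,-1.2) .. (2.6,1.6);
\fill (0,0.8) circle (1.5pt) node[left] {$u$};
\fill (0,0) circle (1.5pt) node[left] {$s$};
\fill (1.6,0) circle (1.5pt) node[above] {$g$};
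\fill (4,0) circle (1.5pt) node[below] {$r$};
\fill (6,0) circle (1.5pt) node[right] {$v$};
\fill (5.4,1.6) circle (1.5pt) node[above] {$a$};
\fill (2.6,1.6) circle (1.5pt) node[above] {$b$};
\node[below] at (3,-1) {$C$};
\end{tikzpicture}
\caption{A sketch for Proposition~\ref{prop:anchor}. Every path in $P$ from $a$
to $b$ meets both $\seg sr$ and $\seg rv$. A straight path can do so only by
containing $r$.}
\label{fig:chords}
\end{figure}

\begin{proposition}[Every revolution reaches an anchor]\label{prop:anchor}
If $x_1$ is not optimal in a greedy sequence, then one of $x_1,\dots,x_{k+1}$ is
an anchor.
\end{proposition}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:chords} applies to each of the intervals
$[x_0,x_1],\dots,[x_k,x_{k+1}]$. By Lemma~\ref{lem:sequence}, they cover
$\partial P$, and $x_0$ is not optimal either. Let $C=[u,v]=[x_1,x_2]$. Since
\[ v\le x_k<x_0+n \qquad\text{and}\qquad x_{k+1}<x_1+n=u+n, \]
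all the other intervals lie in $[v,u+n]$, once the first is shifted by $n$.

Let $g$ be a guard of $C$, and take $s$ from Lemma~\ref{lem:chords}.1. The point
$v$ is not a vertex, and $g$ cannot extend $C$ beyond it. So
Lemma~\ref{lem:block} gives a vertex $r$ on $\seg gv$. The points $s,g,r,v$ lie
in this order on a segment in $P$; see Figure~\ref{fig:chords}.

Let $C'$ be one of our intervals that contains $r$. Lemma~\ref{lem:chords}.2,
applied to $C'$, gives points $a<r<b$ of $C'$ with $\seg ab\subseteq P$ and
$r\notin\seg ab$. We claim that $\seg ab$ meets both $\seg sr$ and $\seg rv$.
\begin{itemize}
\item If $C'\ne C$, then $v\le a<r<b\le s+n\le v+n$, and (F2) gives both
intersections.
\item If $C'=C$, then $a<r<b\le v$, so $\seg ab$ meets $\seg rv$ by (F2). It
also contains $g$, which lies on $\seg sr$.
\end{itemize}
Thus $r$ lies between two points of $\seg ab$, and so $r\in\seg ab$. This is a
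contradiction.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:converge}]
Let $t=(5n+1)(k+1)$. By Lemma~\ref{lem:sequence}.2, it suffices to show that
$x_t$ is optimal. If it is not, then $k\ge2$ and no earlier point is optimal.
Split $x_1,\dots,x_t$ into $5n+1$ blocks of $k+1$ consecutive points. By
Proposition~\ref{prop:anchor}, each block contains an anchor. There are at most
$5n$ anchors, so one of them occurs twice. By Lemma~\ref{lem:sequence}.3 it is
optimal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Algorithm~1 we have $k\le m\le k+1$, by the minimality of $k$ and
Lemma~\ref{lem:sequence}.1. Hence $T-k\ge(5n+1)(k+1)$, and
Theorem~\ref{thm:converge} gives $x_{T-k}\le x_T-n$. So $j\ge T-k$, and the
algorithm returns a partition of $\partial P$ into $T-j\le k$ visible chains. It
makes $T=O(kn)$ steps, each with $O(n^4)$ operations by
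Proposition~\ref{prop:step}.
\end{proof}

% --------------------------------------------------------------------
\section{Bit complexity of Algorithm 1}\label{sec:bits}
% --------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Describe points and lines by homogeneous triples of integers. The line through
two points, and the crossing of two lines, are then cross products. Vertices and
edge lines have triples with $O(N)$ bits.

A candidate $h$ for $u$ is $u$ itself, a crossing of two edge lines, or
$(u\times w)\times\ell$ for a vertex $w$ and an edge line $\ell$. By the proof
of Proposition~\ref{prop:step}, the point $G(u)$ is $u$, a vertex, or
$(h\times r)\times\ell'$ for a candidate $h$, a vertex $r$ and an edge line
$\ell'$. In each case $G(u)$ is given by at most four cross products, in which
$u$ occurs \emph{at most once}. So if $u$ has a triple with $\beta$-bit entries,
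then $G(u)$ has one with entries of $\beta+O(N)$ bits.

Every edge is a visible chain, so $k\le n$ and $T=O(n^2)$. Hence the coordinates
of every $x_i$, in lowest terms, have $O(n^2N)$ bits. Apart from counters, every
other number that the algorithm uses is an expression of constant size in the
coordinates of the vertices and of the points $x_i$. As $n\le N$, the algorithm
performs polynomially many operations on rational numbers of polynomial length.
\end{proof}

% --------------------------------------------------------------------
\section{Open problems}\label{sec:open}
% --------------------------------------------------------------------

Merrild et al.~\cite{MRSS} conjecture that the greedy walk becomes optimal after
a constant number of revolutions. Theorem~\ref{thm:converge} lowers the bound
from $O(kn^3)$ to $O(n)$ but does not settle the conjecture. Can a walk really
pass through linearly many anchors, over linearly many revolutions, before it
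becomes optimal?

\end{document}
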